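# Displaying topological ends by minimising neighbourhoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmesin proved that every graph has a tree-decomposition of finite adhesion that displays precisely its topological ends. We give an elementary, self-contained proof. Its one non-routine step is to grow a vertex set repeatedly, each time keeping its neighbourhood as small as possible. This replaces the transfinite recursion, the maximal families of stars and combs, and the star–comb lemma in Pitz's short proof.

## 1. Introduction

We prove the following two results of Carmesin [2]. The terms are defined in Section 2.

**Theorem 1.** *Every graph $G$ has a tree-decomposition $(T,\mathcal V)$ of finite adhesion such that the ends of $T$ define precisely the topological ends of $G$.*

**Corollary 2.** *Every connected graph has a spanning tree that is end-faithful for its topological ends.*

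They settle, in amended form, a problem of Diestel [3] and a conjecture of Halin [6].

### Previous proofs

Carmesin's proof first constructs a nested set of separations that distinguishes all ends efficiently. This construction takes up much of his 52-page paper.

The simplest previous proof that I know is due to Pitz [9]. It rests on the *envelope theorem* of Kurkofka and Pitz [8]: every vertex set $U$ extends to a set $X$ with the same ends in its closure such that all components of $G-X$ have finite neighbourhoods. Pitz constructs $X$ by a recursion of length $\omega_1$. At each successor stage he uses Zorn's lemma to add a maximal internally disjoint family of infinite stars and combs. The star–comb lemma then shows that the neighbourhoods are finite.

Koloschin, Krill and Pitz [7] extended envelopes to sets of vertices and ends, and used them to characterise the sets of ends that can be displayed. Their construction needs only one maximal family of disjoint rays, together with the centres of attached stars, but it still relies on the star–comb lemma. The linked version of Theorem 1, due to Albrechtsen, Pitz and Schaut [1], takes that envelope theorem as an input.

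### What is new

The contribution of this note is a different and simpler proof of the envelope theorem (Lemma 4), which is where the difficulty of Theorem 1 lies. It rests on one observation. Suppose that a set $A$ was chosen to have as few neighbours as possible, and that every neighbour of a set $D$ lies in $A$ or is a neighbour of $A$. Adding $D$ to $A$ then creates no new neighbours, so by minimality it cannot absorb any old ones.

| | Pitz [9] | This note |
|---|---|---|
| Recursion for the envelope | length $\omega_1$ | over the natural numbers |
| One step | a maximal family of stars and combs | a set with fewest neighbours |
| Why the adhesion is finite | star–comb lemma and the cofinality of $\omega_1$ | a finite union of finite sets |
| Other quoted results | the comb characterisation of closures, a lemma of Diestel and Kühn, and (for connected parts) one of Bürger and Kurkofka | Kőnig's lemma |

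Unlike the constructions in [7] and [9], the proof of Lemma 4 involves no rays, stars, combs or maximal families. We still use the axiom of choice to make selections.

The level-by-level assembly of the tree in Section 4 is Carmesin's, in the form given by Pitz. We write it out in full, including the steps that [9] quotes or leaves to the reader. The idea of cutting along the boundaries of an increasing sequence of sets also occurs in [2, Section 6]. Our sequence is analogous to the usual exhaustion of a connected manifold by compact sets.

## 2. Definitions

Let $G=(V,E)$ be a graph of any cardinality. We identify components with their vertex sets. For $A\subseteq V$, let $N(A)$ be the set of vertices outside $A$ with a neighbour in $A$, and let $N[A]=A\cup N(A)$. A **region** is a nonempty connected set $D\subseteq V$ for which $N(D)$ is finite. We often use the following obvious fact:

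$$\text{a connected set that meets } A \text{ but not } N(A) \text{ is contained in } A. \tag{$*$}$$

An **end** is an equivalence class of rays, where two rays are equivalent if, for every finite $S\subseteq V$, they have tails in the same component of $G-S$. An end **lives in** a vertex set if all its rays have tails in that set. A region $D$ is a component of $G-N(D)$, so an end lives in $D$ as soon as one of its rays has a tail there.

A **fan** from a vertex $v$ to a ray $R$ is a set of paths from $v$ to $R$ that pairwise meet only in $v$. The vertex $v$ **dominates** an end if it sends an infinite fan to a ray of that end. As in [2], an end is **topological** if no vertex dominates it. Diestel and Kühn [5] showed that this agrees with Freudenthal's notion.

A **tree-decomposition** $(T,\mathcal V)$ consists of a tree $T$ and **parts** $V_t\subseteq V$, one for each node $t$, such that:

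- every vertex and every edge of $G$ lies in some part;
- for every vertex, the nodes whose parts contain it form a subtree of $T$.

It has **finite adhesion** if $V_s\cap V_t$ is finite for every edge $st$ of $T$. The two **sides** of $st$ are the unions of the parts over the two components of $T-st$. If the adhesion is finite, each end $\omega$ of $G$ lives in exactly one side of each edge, and so orients that edge. We say that $\omega$ **lives in an end** $\tau$ of $T$ if it orients every edge towards $\tau$.

The ends of $T$ **define precisely** the topological ends of $G$ if:

- every topological end of $G$ lives in an end of $T$;
- in every end of $T$ there lives exactly one end of $G$, and that end is topological.

A rooted spanning tree is **end-faithful** for a set of ends if each of these ends contains exactly one ray of the tree that starts at the root.

We use Kőnig's lemma in this form: *every infinite, connected, locally finite graph contains a ray* [4, Chapter 8]. We also use a standard reformulation of the definition of a topological end.

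**Observation 3.** *An end $\omega$ is topological if and only if, for every finite $W\subseteq V$, it lives in a region $D$ with $N[D]\cap W=\emptyset$.*

*Proof.* Suppose that $\omega$ lives in a region $D$ and that $v\notin N[D]$. In a fan from $v$ to a ray of $\omega$, all but finitely many paths end in $D$. These paths meet $N(D)$ in distinct vertices, so the fan is finite. This proves "if".

Conversely, let $\omega$ be topological and let $R\in\omega$ avoid $W$. For each $w\in W$, add paths one at a time to a fan from $w$ to $R$ until this is no longer possible. This stops after finitely many steps. Delete $W$ and the vertices of these fans, and let $D$ be the remaining component in which $\omega$ lives. Then $D$ is a region. No $w\in W$ has a neighbour in $D$, since a path from $w$ through $D$ to $R$ would extend its fan. ∎

## 3. The key lemma

The following is the envelope theorem for vertex sets, in the sharper form used in [1, 7].

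**Lemma 4.** *For every $U\subseteq V$ there is a vertex set $X\supseteq U$ such that*

**(a)** *every component of $G-X$ is a region;*

**(b)** *every region disjoint from $U$ contains only finitely many vertices of $X$.*

*Proof.* Let $H$ be the union of all regions disjoint from $U$, and consider a component $K$ of $G[H]$. Every region disjoint from $U$ that meets $K$ is contained in $K$, so $K$ is a union of regions.

Start with any region $A_0\subseteq K$. Given $A_n$, choose a set $A_{n+1}$ with

$$K\cap N[A_n]\;\subseteq\; A_{n+1}\;\subseteq\; K\qquad\text{and}\qquad |N(A_{n+1})|\ \text{ minimum}.$$

By induction this minimum is finite: one candidate is the union of $A_n$ with finitely many regions in $K$ that cover the finite set $K\cap N(A_n)$. The sets $A_n$ increase, and their union is $K$ because $K$ is connected.

*Claim. Every region $D\subseteq K$ is contained in some $A_n$.*

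The sets $N[A_n]$ increase to $N[K]$, which contains the finite set $N(D)$. So there is an $n\ge1$ such that $A_n$ meets $D$ and $N(D)\subseteq N[A_n]$. Then

$$N(A_n\cup D)=N(A_n)\setminus D .$$

The set $A_n\cup D$ was a candidate when we chose $A_n$, so minimality gives $D\cap N(A_n)=\emptyset$. By $(*)$ we have $D\subseteq A_n$, which proves the claim.

Choose such a sequence for every component $K$. Let $X$ be the union of $V\setminus H$ and all the sets $N(A_n)$ from all these sequences. Then $U\subseteq X$. Each sequence is increasing, and there are no edges between distinct components $K$. Hence, within each sequence,

$$X\cap A_n\subseteq N(A_0)\cup\dots\cup N(A_{n-1}),$$

so $X\cap A_n$ is finite. Together with the claim, this gives (b).

For (a), let $C$ be a component of $G-X$. It lies in $H$, so it meets some $A_n$. It avoids $N(A_n)\subseteq X$, so $C\subseteq A_n$ by $(*)$. Thus $N(C)$ is contained in the finite set $(X\cap A_n)\cup N(A_n)$. ∎

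## 4. Proof of Theorem 1

We may assume that $G$ is connected. Otherwise, decompose each component and join one node of each tree to a new node with empty part.

Fix a vertex $r$, and put $X_0=\emptyset$ and $X_1=\{r\}$. For $n\geq1$, let $X_{n+1}$ be a set given by Lemma 4 for $U=N[X_n]$. For all $n\ge 0$, the components of $G-X_n$ are regions and $N[X_n]\subseteq X_{n+1}$. As $G$ is connected, $\bigcup_n X_n=V$.

Let $T$ be the rooted tree whose nodes of level $n$ are the components of $G-X_n$. Its root is $V$, and the parent of a node of level $n+1$ is the node of level $n$ containing it. For a node $C$ of level $n$, put

$$Y_C=C\cap X_{n+1},\qquad V_C=N[C]\cap X_{n+1}=Y_C\cup N(C).$$

A child $D$ of $C$ avoids $N[X_n]$, so the connected set $N[D]$ avoids $X_n$. Since also $N(D)\subseteq X_{n+1}$, we obtain

$$N[D]\subseteq C\qquad\text{and}\qquad N(D)\subseteq Y_C. \tag{1}$$

**Step 1: The parts $V_C$ form a tree-decomposition of finite adhesion.**

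Every vertex lies in exactly one set $Y_C$. It then lies in $V_C$, and by (1) any other part containing it belongs to a child of $C$. So the nodes whose parts contain it form a subtree.

Given an edge $uv$, take $n$ minimal with $u,v\in X_{n+1}$. One of $u,v$ lies in a component $C$ of $G-X_n$, and then both lie in $V_C$.

Finally, if $D$ is a child of $C$, then $V_C\cap V_D=N(D)$, which is finite. This completes Step 1.

The union of the parts at $D$ and its descendants is $N[D]$. So an end of $G$ orients the edge $CD$ towards $D$ exactly when it lives in $D$. The ends of $T$ correspond to the rays $D_0D_1\dots$ starting at the root. An end of $G$ therefore lives in the end of $T$ given by such a ray exactly when it lives in every $D_n$.

**Step 2: Every topological end $\omega$ lives in an end of $T$.**

The end $\omega$ lives in a component of $G-r$, which is a node of level 1. It suffices to show that if $\omega$ lives in a node $C$ of level $n\geq 1$, then it lives in a child of $C$.

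By Observation 3, $\omega$ lives in a region $D$ with $N[D]\cap N(C)=\emptyset$. The connected set $N[D]$ meets $C$, so $N[D]\subseteq C$ by $(*)$. Hence $D$ is disjoint from $N[X_n]$, and $D\cap X_{n+1}$ is finite by (b). A ray of $\omega$ therefore has a tail in $D\setminus X_{n+1}$. This tail lies in a child of $C$. That child is a region, so $\omega$ lives in it.

**Step 3: In every end of $T$ there lives exactly one end of $G$, and it is topological.**

Let $D_0D_1\dots$ be a ray of $T$ starting at the root. Every finite set $W\subseteq V$ is contained in some $X_n$, and is then disjoint from $D_n\supseteq N[D_{n+1}]$. By Observation 3, any end living in all $D_n$ is topological. Since each $D_n$ is connected, no finite set $W$ separates two such ends, so there is at most one.

To find one, pick vertices $v_n\in D_n$ and join $v_n$ to $v_{n+1}$ by a path $P_n$ in $D_n$. Each vertex lies in only finitely many $D_n$, and hence on only finitely many $P_n$. So the connected graph $\bigcup_n P_n$ is infinite and locally finite, and by Kőnig's lemma it contains a ray. The vertices of this ray outside $D_n$ lie in the finite graph $P_0\cup\dots\cup P_{n-1}$. Its end therefore lives in every $D_n$. ∎

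The decomposition also has the additional properties recorded in [2]. The set strictly above each edge of $T$ is connected, and by (1) the adhesion sets along any ray from the root are pairwise disjoint.

## 5. Proof of Corollary 2

Following Pitz [9], we first make the sets $Y_C$ connected and then join them by single edges.

**Making each $Y_C$ connected.** When defining $X_{n+1}$ for $n\geq 1$, first take a set $X$ given by Lemma 4 for $U=N[X_n]$. In each component $C$ of $G-X_n$, fix a rooted spanning tree. Add to $X$ the paths in this tree from its root to the vertices of the nonempty set $C\cap X$. Call the resulting set $X_{n+1}$. Each $Y_C=C\cap X_{n+1}$ is now nonempty and connected.

We check that $X_{n+1}$ still satisfies (a) and (b). Let $D$ be a region contained in a component $C$ of $G-X_n$, with $D\cap X$ finite. Follow an added path away from the root, starting at a vertex of $D$. The path either ends in $D\cap X$ or reaches $C\cap N(D)$. So $D\cap X_{n+1}$ is covered by the tree paths from the root to these two finite sets, and is finite.

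Applied to the regions $D$ disjoint from $N[X_n]$, this gives (b). Applied to the components $D$ of $G-X$, it gives (a), because a component of $G-X_{n+1}$ inside $D$ has all its neighbours in $N(D)\cup(D\cap X_{n+1})$. Hence Section 4 applies to the modified sets $X_n$.

**The spanning tree.** For each node $D$ with parent $C$, choose an edge $e_D$ between $D$ and $N(D)$. It joins $Y_D$ to $Y_C$, by (1) and the inclusions $N[X_n]\subseteq X_{n+1}$. Let $F$ consist of these edges and a spanning tree of each $G[Y_C]$, and root $F$ at $r$. Contracting the sets $Y_C$ turns $F$ into $T$. So $F$ is a spanning tree of $G$, and $e_D$ is its only edge leaving $D$.

Let $\omega$ be a topological end. By Steps 2 and 3, there is a ray $D_0D_1\dots$ from the root of $T$ such that $\omega$ is the unique end living in all $D_n$. A ray of $F$ starting at $r$ therefore belongs to $\omega$ if and only if it uses all the edges $e_{D_1},e_{D_2},\dots$. There is exactly one such ray: it begins with $e_{D_1}$, and between $e_{D_n}$ and $e_{D_{n+1}}$ it follows the unique connecting path in the tree $F[Y_{D_n}]$. ∎

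## 6. Envelopes of sets of vertices and ends

This section is not needed above. It shows that the same argument proves the more general envelope theorem [7, Theorem 5.1], on which the results of [1, 7] are based.

Let $U$ be a set of vertices and ends. Call a vertex set $A$ **free** if $N(A)$ is finite, $A$ contains no vertex of $U$, and no end in $U$ lives in $A$. By definition, an end lies outside the **closure** of $U$ if it lives in a free region.

The union of two free sets $A$ and $B$ is free. Indeed, if an end lives in $A\cup B$, then its component of $G-(N(A)\cup N(B))$ meets $A$ or $B$, and is contained in that set by $(*)$.

We can therefore run the proof of Lemma 4 with $H$ the union of all free regions, choosing every $A_n$ among the free sets. The claim then holds for free regions $D$. We obtain a set $X\supseteq U\cap V$ that meets every free region finitely, and such that every component of $G-X$ is a free region. So an end lives in a free region if and only if it lives in a region disjoint from $X$. In other words, $U$ and $X$ have the same ends in their closures, and $X$ is an envelope of $U$.
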